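\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}

\newcommand{\V}{\mathsf{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Flip}{Flip}

\title{On the Order of Promotion in a Wedge of Arbitrary Angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linear extensions of $\V\times[n]$ are closed lattice paths in a wedge of angle $2\pi/3$. Promotion acts on them with order dividing $6n$, even though this wedge is not a Weyl chamber. We extend promotion to a flow on all closed polygonal paths of duration $N$ in a wedge of any angle $0<\theta<\pi$. We show that these paths are in bijection with flat discs whose cone angles lie in $2\pi+2\theta\Z_{\ge0}$, and that promotion moves the base point of the disc. As a consequence, the flow has period exactly $aN$ when $\theta=a\pi/b$ in lowest terms, and it is not periodic when $\theta/\pi$ is irrational. The angle $\pi/3$ gives Sch\"utzenberger's theorem for $[3]\times[n]$, and the angle $2\pi/3$ gives the theorem of Hopkins and Rubey for $\V\times[n]$.
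\end{abstract}

\section{Introduction}
Promotion permutes the linear extensions of a finite poset; the definition is recalled in Section~\ref{sec:promotion}. This paper concerns a generalization of it to closed paths in a planar wedge, which is defined in Section~\ref{sec:wedge}.

The order of promotion is known for very few posets. Sch\"utzenberger found it for rectangles, and Haiman~\cite{haiman} treated four families of shapes together. Stanley~\cite{stanley} asked for further examples. Hopkins and Rubey~\cite{HR} supplied $\V\times[n]$, where $\V$ is the poset with relations $A<B$ and $A<C$: they proved that $3n$ promotions exchange $B$ and $C$. Adenbaum~\cite{adenbaum} deduced from their theorem that piecewise-linear rowmotion on $\V\times[k]$ has order dividing $2(k+2)$. For rectangles, periodicity has a representation-theoretic reason. Their linear extensions are closed paths in a Weyl chamber, and promotion of such paths models the rotation of invariant tensors~\cite{FK}. The paths for $\V\times[n]$ live in a union of two chambers, so this reason is not available. Hopkins~\cite{hopkins} asks for a unified explanation of the known examples, and singles out $\V\times[n]$ as a family for which the underlying structure is missing.

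Our goal is to show that in the plane no Weyl chamber is needed. Theorem~\ref{thm:main} determines the order of promotion in every convex wedge. Promotion is periodic exactly when the angle is a rational multiple of $\pi$, and the factor $2$ in the results of~\cite{HR,adenbaum} is the numerator of $2/3$. Moreover, the exchange of $B$ and $C$ belongs to a circle of symmetries that commute with promotion. These facts follow from Theorem~\ref{thm:discs}, a bijection between closed paths and flat discs which holds for every angle, rational or not. We do not treat cones of higher dimension, and we do not obtain new posets.

Several of the ingredients are due to others. For lattice paths in the wedge of angle $\pi/3$, our discs are modeled on the duals of Kuperberg's webs~\cite{kuperberg}. Fontaine, Kamnitzer, and Kuperberg~\cite{FKK} studied these duals through their weight-valued distances. For the relation to promotion and growth diagrams see~\cite{PPR,FK,akhmejanov}. Continuous crystals for the angles $\pi/b$ were constructed by Biane, Bougerol, and O'Connell~\cite{BBO}, using braid relations special to those angles. We build our disc by superimposing two noncrossing matchings, as Hopkins and Rubey do, and the result is a version of Guirardel's core of two trees~\cite{guirardel}. Its one-dimensional parts play the role of the double arcs of~\cite{adenbaum}. The main new step is to give this core a metric depending on $\theta$ for which it no longer depends on the base point.

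Section~\ref{sec:background} contains the definitions and the two theorems. Section~\ref{sec:proof} contains the proofs and the consequences for lattice walks.

\section{Background}\label{sec:background}
Throughout we fix $0<\theta<\pi$ and set $K=\{re^{i\varphi}: r\ge0,\ 0\le\varphi\le\theta\}$. The two rays bounding $K$ are its \emph{walls}. We write $z=h_1(z)+h_2(z)e^{i\theta}$ with $h_1(z)$ and $h_2(z)$ real, so that $K=\{h_1\ge0,\ h_2\ge0\}$. A map is \emph{piecewise affine} if it is continuous and is affine on each cell of a locally finite subdivision into convex polyhedra.

\subsection{Promotion}\label{sec:promotion}
View a linear extension of an $N$-element poset as a list. The Bender--Knuth involution $\tau_j$ exchanges the entries in positions $j$ and $j+1$ when they are incomparable, and \emph{promotion} is $\Pro=\tau_{N-1}\cdots\tau_1$. We use the following version for walks, which adapts the local rule of van Leeuwen~\cite{leeuwen}.

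\begin{definition}\label{def:walks}
Choose nonzero vectors $u_1,u_2$, one on each wall. A \emph{reflective step set} is a set $S$ of nonzero vectors $m_1u_1+m_2u_2$, with $m_1,m_2\in\{-1,0,1\}$, that is stable under the reflections in both walls. An \emph{excursion} of length $N$ is a sequence $0=x_0,x_1,\dots,x_N=0$ in $K$ with steps in $S$. For $0<j<N$ put $y=x_{j-1}+x_{j+1}-x_j$. The map $\tau_j$ replaces $x_j$ by
\begin{itemize}
\item $y$, if $y\in K$;
\item $-y$, if $x_{j-1}=x_{j+1}=0$;
\item the reflection of $y$ in the wall containing $x_{j-1}$ and $x_{j+1}$, otherwise.
\end{itemize}
As before, $\Pro=\tau_{N-1}\cdots\tau_1$.
\end{definition}

To see that this makes sense, use coordinates in the basis $u_1,u_2$. If a coordinate of $y$ is negative, then its values on $x_{j-1},x_j,x_{j+1}$ are $0,1,0$, so the wall in the third case exists. The reflected point is joined to $x_{j\pm1}$ by steps of $S$. Its other coordinate could therefore be negative only if $x_{j-1}=x_{j+1}=0$. Each $\tau_j$ is an involution.

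Linear extensions of $\V\times[n]$ correspond to \emph{Kreweras words}. These have $n$ copies of each of $A,B,C$, and no prefix has more $B$'s or more $C$'s than $A$'s. They are the excursions for $\theta=2\pi/3$ with steps $A=e^{i\pi/3}$, $B=-1$, $C=e^{-i\pi/3}$, and the two definitions of $\tau_j$ agree. In the same way, linear extensions of $[3]\times[n]$ are the excursions for $\theta=\pi/3$ whose steps are the cube roots of unity.

\subsection{Promotion in a Wedge}\label{sec:wedge}
A \emph{loop of duration $N$}, for real $N>0$, is a piecewise affine map $\gamma:[0,N]\to K$ with $\gamma(0)=\gamma(N)=0$ that is constant on no interval.

\begin{definition}\label{def:growth}
Let $G$ be a piecewise affine map from the strip $\{(s,t):s\le t\le s+N\}$ to $K$. A \emph{crease} is an edge, parallel to neither axis, across which the affine map giving $G$ changes. We call $G$ a \emph{growth diagram} if:
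\begin{enumerate}
\item $G(s,s)=G(s,s+N)=0$ for all $s$.
\item Every crease has negative slope and is mapped into a wall.
\item If $G$ vanishes on a crease, then the affine maps on its two sides are negatives of each other. Otherwise they differ by the reflection in that wall.
\end{enumerate}
\emph{Row $s$} of $G$ is the path $t\mapsto G(s,s+t)$. If row $0$ is $\gamma$, we denote row $s$ by $\Pro^s(\gamma)$.
\end{definition}

In the coordinates $t-s$ and $t+s$, this describes a string that is fastened at the apex of $K$ and rebounds elastically from the walls. For strings with a one-sided obstacle see~\cite{schatzman}.

Definition~\ref{def:growth} extends Definition~\ref{def:walks}. Indeed, write the successive promotions of an excursion on the integer rows of the strip. Cut each unit square along its diagonal of negative slope, and interpolate affinely on each triangle. The last two cases of Definition~\ref{def:walks} become the two kinds of crease.

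Let $\Flip$ denote the reflection in the bisector of $K$. On Kreweras words it exchanges $B$ and $C$.

\begin{theorem}\label{thm:main}
Every loop is row $0$ of a unique growth diagram, and $(\Pro^s)_{s\in\R}$ is an action of $\R$ on the loops of duration $N$. It has the following properties.
\begin{enumerate}
\item There is an action $(R_\alpha)$ of the circle $\R/2\theta\Z$ on these loops that commutes with promotion and satisfies $\Pro^N=R_{2\pi}$. If no two segments of $\gamma$ have opposite directions, then $R_\theta(\gamma)=\Flip(\gamma)$.
\item If $\theta=a\pi/b$ with $a,b$ coprime positive integers, then the least $T>0$ for which $\Pro^T$ is the identity is $T=aN$.
\item If $\theta/\pi$ is irrational, then there is no such $T$.
\end{enumerate}
\end{theorem}

\subsection{Flat Discs}\label{sec:discs}
Following the terminology of~\cite{FKK}, a \emph{diskoid} $D$ is a finite contractible simplicial complex in the oriented plane, other than a point. We assume that its cells carry compatible Euclidean metrics. It is a tree-like union of closed topological discs, which we call \emph{plates}, and of edges lying in no triangle, which we call \emph{bridges}.

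A \emph{boundary parametrization} is a piecewise affine map $p:\R\to D$ of period $N$, constant on no interval, that goes once counterclockwise around $D$ in each period. Thus it runs along each bridge twice per period. We subdivide so that $p(0)$ is a vertex and $p$ is affine on each \emph{passage}, meaning a time interval during which it traverses one edge.

We use the following standard facts~\cite[Chapters I.5, II.1, II.5]{BH}. If the total angle at each interior vertex is at least $2\pi$, then $D$ is $\mathrm{CAT}(0)$. In that case any two points are joined by a unique geodesic, which depends continuously on them. A polygonal path is a geodesic exactly when, at each of its interior points, its backward and forward directions are at distance at least $\pi$ in the link.

\begin{definition}\label{def:disc}
A \emph{$\theta$-disc} of duration $N$ is a diskoid whose interior vertices have total angles in $2\pi+2\theta\Z_{\ge0}$, together with:
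\begin{enumerate}
\item a boundary parametrization $p$ of period $N$;
\item for each bridge, a unit vector in $K$, called its \emph{label};
\item for each passage along a plate, a \emph{heading} $\beta\in\R/2\theta\Z$. From one passage along a plate $Q$ to the next passage along $Q$, the heading must increase by $\pi-\kappa$, where $\kappa$ is the interior angle of $Q$ at the vertex between them.
\end{enumerate}
We identify $\theta$-discs that differ by subdivision or by an isometry respecting these data.
\end{definition}

The headings of a plate are determined by any one of them, which can be chosen freely. Write $\beta(s)$ for the heading at time $s$. Each interior vertex has excess angle in $2\theta\Z$, so the Gauss--Bonnet formula gives
\begin{equation}\label{eq:GB}
\beta(s+N)=\beta(s)+2\pi \qquad\text{in }\R/2\theta\Z.
\end{equation}

We next assign headings to the straight pieces of a geodesic starting at $p(s)$. If the geodesic meets a plate $Q$, then it first does so at the point $p_Q(s)$ of $Q$ nearest to $p(s)$. Consider the passage along $Q$ in progress at time $s$, or the next one if $p_Q(s)$ is a vertex. The geodesic starts in $Q$ with the heading of that passage, plus the counterclockwise angle from the direction of that passage to the geodesic. At a later vertex of $Q$, suppose that the forward direction is obtained from the backward direction by turning through an angle $\omega$ inside $Q$. Then the heading increases by $\omega-\pi$ if the turn is counterclockwise, and by $\pi-\omega$ if it is clockwise. At an interior vertex both turns are possible, and they give the same answer modulo $2\theta$.

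For $\psi\in\R/2\theta\Z$, let $[\psi]\in[0,\theta]$ be its distance from $0$.

\begin{definition}
For $z\in D$, let $F_s(z)\in K$ be the following sum over the straight pieces of the geodesic from $p(s)$ to $z$. A piece of length $r$ and heading $\psi$ in a plate contributes $re^{i[\psi]}$. A piece of length $r$ in a bridge with label $w$ contributes $rw$. The \emph{profile} of the $\theta$-disc is the path $t\mapsto F_0(p(t))$ on $[0,N]$.
\end{definition}

\begin{theorem}\label{thm:discs}
The profile is a bijection from $\theta$-discs of duration $N$ to loops of duration $N$. Under this bijection, $\Pro^s$ replaces $p$ and $\beta$ by $p(\,\cdot+s)$ and $\beta(\,\cdot+s)$.
\end{theorem}

For example, let $\theta=2\pi/3$. The unit equilateral triangle with headings $\pi/3,\pi,5\pi/3$ has profile $ABC$. Based at its next vertex it has headings $\pi,5\pi/3,7\pi/3$ and profile $ACB$. For this $\theta$ the allowed cone angles are those made by $6,10,14,\dots$ equilateral triangles. This matches the condition in~\cite{HR} that a Kreweras web has no internal face with a multiple of four sides.

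\section{Proof of Main Theorem}\label{sec:proof}
The argument has four steps. We show that a row determines its growth diagram, that every $\theta$-disc produces a growth diagram, that every loop is a profile, and that a profile determines its disc. The order of promotion is then read off from~\eqref{eq:GB}.

\subsection{Uniqueness of Growth Diagrams}

\begin{lemma}\label{lem:unique}
Two growth diagrams with the same row $0$ are equal.
\end{lemma}
\begin{proof}
The map $(s,t)\mapsto(-s,N-t)$ preserves Definition~\ref{def:growth}. By this symmetry and continuity, it suffices to show that if $G$ and $G'$ agree on row $s_0$, then they agree for $s$ slightly larger than $s_0$. Take a common subdivision in which this row is a union of edges. We visit its vertices $(s_0,t_0)$ in order of increasing $t_0$, and show that $G=G'$ near each of them on the side $s\ge s_0$.

Near the first vertex, this side of the strip is a sector containing no ray of negative slope. Hence $G$ and $G'$ are affine there. They agree on the two bounding rays, so they agree on the sector.

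At a later vertex, we already know that $G=G'$ on the cell adjacent to the preceding edge of the row. Sweep a short ray from that edge through the quadrant $s>s_0$, $t<t_0$. Suppose that $G$ and $G'$ are given by the same affine map $M$ just before a ray $\rho$, and that one of them has a crease along $\rho$. If $M$ vanishes on $\rho$, then $M\neq0$, and beyond $\rho$ it takes values in $-K\setminus\{0\}$. Otherwise $M(\rho)$ lies in a unique wall. Since the reflection in this wall changes $M$, the map $M$ crosses the line of the wall at $\rho$. In both cases $M$ leaves $K$ beyond $\rho$. So both diagrams have a crease along $\rho$, and they continue with the same affine map. Thus $G=G'$ on the quadrant.

The remaining sector at the vertex contains no ray of negative slope. Once again both diagrams are affine on it and agree on its bounding rays.
\end{proof}

\subsection{From Discs to Growth Diagrams}
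Fix a $\theta$-disc. Let $z\ne p_Q(s)$ be a point of a plate $Q$ that is not a vertex. We write $\psi(s,z)$ for the heading at $z$ of the geodesic from $p(s)$ to $z$. We call the direction of this geodesic at $z$ the \emph{arrival direction}.

\begin{lemma}\label{lem:local}
The function $\psi$ is continuous, and $F_s(z)$ is piecewise affine in $(s,z)$. Near a point $(s,z)$ where $\psi$ is defined, the following hold in an oriented flat chart around $z$.
\begin{enumerate}
\item The difference between $\psi$ and the argument of the arrival direction is constant.
\item If $\psi(s,z)\notin\{0,\theta\}$, then the linear part of $F_s$ is a constant isometry. It sends the arrival direction to $e^{i[\psi]}$. It preserves orientation if $\psi\in(0,\theta)$ and reverses it otherwise.
\item If $\psi(s,z)\in\{0,\theta\}$, then at most two linear parts occur. They are the two isometries that send the arrival direction at $(s,z)$ to $e^{i[\psi(s,z)]}$.
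\end{enumerate}
\end{lemma}
\begin{proof}
Let $(s_n,z_n)\to(s,z)$, and let $c_n\to c$ be the parts of the corresponding geodesics that lie in $Q$. Choose small disjoint balls around the vertices on $c$. Outside these balls $c_n$ is straight for large $n$, and its direction tends to that of $c$. So we need only compare the changes of heading inside each ball.

First consider a vertex $x$ interior to $c$. If $c_n$ passes through $x$, then its angle there tends to that of $c$. If $c_n$ misses $x$, then it is straight in the ball, and its entry and exit points subtend an angle less than $\pi$ at $x$. When this happens for infinitely many $n$, the geodesic $c$ makes an angle of exactly $\pi$ on one side. Then neither path changes heading.

Now suppose that $c$ starts at a vertex $x$, with interior angle $\kappa$. Let $\beta^-$ and $\beta^+=\beta^-+\pi-\kappa$ be the headings of the incoming and outgoing passages. Let $\omega_n$ be the angle at $x$ from the outgoing edge to the point where $c_n$ leaves the ball. If $c_n$ starts at $x$ or on the outgoing edge, then it leaves with heading $\beta^++\omega_n+o(1)$. If it starts on the incoming edge, then it leaves with heading $\beta^-+\pi-(\kappa-\omega_n)+o(1)$. These formulas hold whether or not $c_n$ passes through $x$, and they have the same limit. Hence $\psi$ is continuous. The contribution of $Q$ to $F_s(z)$ is the integral of $e^{i[\psi(s,\cdot)]}$ along $c$, so $F_s(z)$ is continuous by dominated convergence.

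The cells of $D$ are convex, so there are only finitely many possibilities for the sequence of open cells met by a geodesic. Fix one such \emph{itinerary}, and let $s$ vary in one passage. The pieces between consecutive vertices are then fixed. So are their headings, because a change in the initial angle is cancelled by the change in the first turn. Unfold the triangles crossed by the first piece and by the last piece. Each of these pieces becomes a vector depending affinely on $(s,z)$, and its heading is its argument plus a constant. The map $re^{i\varphi}\mapsto re^{i[\varphi]}$ is a linear isometry for $\varphi$ between consecutive multiples of $\theta$. Therefore the continuous function $F_s(z)$ is locally a selection from finitely many affine maps, and so it is piecewise affine.

The same description shows that the difference in (1) takes finitely many values near $(s,z)$. It is continuous, so it is locally constant. For a fixed itinerary only the last piece depends on $z$, so (2) and (3) follow from (1).
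\end{proof}

In particular, $F_s$ is an isometry on each cell of some subdivision of $D$, and it folds only along segments whose images are parallel to a wall. It follows that a profile is a loop.

\begin{prop}\label{prop:growth}
For every $\theta$-disc, $G(s,t)=F_s(p(t))$ is a growth diagram.
\end{prop}
\begin{proof}
The map $G$ is piecewise affine by Lemma~\ref{lem:local}. It takes values in $K$ because $K$ is a convex cone, and it vanishes on the boundary of the strip. It remains to examine a crease $E$. We may assume that $s$ and $t$ each stay in the interior of one passage along $E$.

The contribution of a plate or bridge to $G$ is independent of $s$ during a passage along some other part of $D$, and likewise for $t$. A function of only one of the two variables has no crease. So the two passages belong to the same bridge or to the same plate.

On a bridge with label $w$ we have $G(s,t)=\operatorname{dist}(p(s),p(t))\,w$. Thus $p(s)=p(t)$ along $E$, and the two passages run in opposite directions. Hence $E$ has negative slope, $G$ vanishes on it, and the affine maps on its two sides are negatives of each other.

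Now consider a plate. As $E$ is parallel to neither axis, $\partial G/\partial t$ jumps across it. By parts (2) and (3) of Lemma~\ref{lem:local}, at every point of $E$ we have $\psi(s,p(t))\in\{0,\theta\}$, and the arrival direction is transverse to the boundary. Suppose that the geodesic from $p(s)$ to $p(t)$ contains a vertex. Then its itinerary and its final heading confine its last piece to finitely many rays from its last vertex. This leaves finitely many values of $t$.

So at all but finitely many points of $E$, the geodesic is a single straight chord that avoids the vertices. Unfold a neighborhood of this chord. If the chord from $p(s)$ to $p(t)$ has length $r$ and heading $\psi$, then $G(s,t)=re^{i[\psi]}$. Thus $G$ maps $E$ into a wall and away from $0$, and the two affine maps differ by the reflection in that wall. Along $E$ the chord moves parallel to itself. The counterclockwise boundary crosses the line of the chord in opposite senses at its two ends, so $s$ increases exactly when $t$ decreases. Hence $E$ has negative slope.
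\end{proof}

\subsection{From Loops to Discs}\label{sec:core}
Fix a loop $\gamma$, and put $f_j=h_j\circ\gamma$ for $j=1,2$. Identify times $s\le t$ in $[0,N]$ when
\begin{equation}\label{eq:tree}
f_j(s)=f_j(t)=\min_{[s,t]}f_j.
\end{equation}
The quotient is a finite tree $T_j$, rooted at the class of $0$, on which $f_j$ is the height. This is the usual passage from a Dyck path to a plane tree.

Wrap $[0,N]$ counterclockwise around the boundary of a round disc $\BB$. The classes of~\eqref{eq:tree} are noncrossing, and their convex hulls partition $\BB$. Each open edge of $T_j$ gives a band of chords, and the hulls of the vertices fill the rest. We obtain a continuous map $\Pi_j:\BB\to T_j$. For $x\in T_j$, the components of the complement of its hull are the preimages of the \emph{branches} at $x$, that is, of the components of $T_j\setminus\{x\}$.

Let $D\subseteq T_1\times T_2$ be the image of $\Pi=(\Pi_1,\Pi_2)$. Thus $(x,y)\in D$ exactly when the hulls of $x$ and $y$ meet. Let $p$ be the restriction of $\Pi$ to $\partial\BB$, extended periodically, and let $o=p(0)$. Define
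\[
F:D\to K,\qquad F(x,y)=\operatorname{height}(x)+\operatorname{height}(y)\,e^{i\theta},
\]
so that $F\circ p=\gamma$. Below, the \emph{meet} of two points of a rooted tree is their highest common ancestor, and meets in $T_1\times T_2$ are taken coordinatewise.

\begin{lemma}\label{lem:core}
The set $D$ is a diskoid with boundary parametrization $p$. Its fibers over $T_1$ and over $T_2$ are connected, and it is closed under meets.
\end{lemma}
\begin{proof}
The fiber over $x\in T_1$ is the subtree of $T_2$ spanned by the images of the times in the class $x$, and symmetrically for $T_2$. Along an open edge of $T_1$ this subtree is a segment with piecewise affine endpoints. So $D$ is a finite polyhedron.

The fibers of $\Pi$ are compact and convex. Together with the points outside $\BB$, they form an upper semicontinuous decomposition of the sphere into continua that do not separate it. Moore's theorem~\cite{moore} says that the quotient by such a decomposition is again a sphere. In this quotient, $D$ is a connected polyhedron whose complement is an open disc attached along $p$. As $p$ is constant on no interval, $D$ is a diskoid with boundary parametrization $p$.

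Suppose that $(x,y)\notin D$. Let $U_1$ be the branch at $x$ whose preimage contains the hull of $y$, and let $U_2$ be the branch at $y$ whose preimage contains the hull of $x$. The complement of $\Pi_1^{-1}(U_1)$ is connected, contains the hull of $x$, and misses the hull of $y$. It therefore lies in $\Pi_2^{-1}(U_2)$. So every point of $D$ has its first coordinate in $U_1$ or its second coordinate in $U_2$. A branch at the median of three points of a tree contains at most one of them. Hence $(x,y)$ is not the coordinatewise median of three points of $D$. Thus $D$ is closed under medians, and a meet is a median with $o$.
\end{proof}

The map $F$ is affine and injective on each product of two edges. We give $D$ the metric pulled back by $F$. A direction at a point of $D$ is \emph{ascending} if its image under $F$ lies in $K$, and \emph{descending} if its image lies in $-K$.

\begin{lemma}\label{lem:angles}
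The total angle at each interior vertex of $D$ lies in $2\pi+2\theta\Z_{\ge0}$. Every geodesic starting at $o$ is ascending throughout.
\end{lemma}
\begin{proof}
Let $z=(x,y)\ne o$. Closure under meets has two consequences. First, there is a descending direction at $z$, as we see by taking the meet of $z$ with a polygonal path from $z$ to $o$. Second, suppose that one direction at $z$ lowers $x$ without lowering $y$, and another lowers $y$ without lowering $x$. Then near $z$ the set $D$ contains the whole \emph{lower quadrant}, in which both coordinates are lowered.

The link of $z$ in $T_1\times T_2$ is the complete bipartite graph on the directions at $x$ and the directions at $y$. Each side has at most one downward direction. An edge of this graph has length $\pi-\theta$ if exactly one of its ends is downward, and length $\theta$ otherwise. If $z$ is interior to $D$, then its link in $D$ is a cycle in this graph, with $2k\ge4$ edges. The cycle contains a downward direction. If it contains two, then it contains the edge between them, which is the lower quadrant. Either way exactly two of its edges have one downward end. Its length is therefore
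\[
2(\pi-\theta)+(2k-2)\theta=2\pi+2(k-2)\theta.
\]

For the second statement, we claim that at any $z\ne o$, a descending direction $d$ and a direction $v$ that is not ascending are at distance less than $\pi$ in the link.

Suppose first that $d$ and $v$ lower a common coordinate, say $x$. Take nearby points $(x',y_d)$ and $(x',y_v)$ in these directions. Since $y_d$ is weakly below $y$, one of $y_d,y_v$ is an ancestor of the other. So $F$ is injective on the segment joining the two points, and this segment lies in $D$ because the fibers are connected. As $x'\to x$, these segments sweep out a sector from $d$ to $v$ that $F$ embeds in an open half-plane. Its angle is less than $\pi$.

Otherwise we may assume that $v$ lowers $x$ but not $y$, while $d$ lowers $y$ and fixes $x$. Then the lower quadrant is present. It joins $d$, through an angle $\theta$, to the direction $d'$ that lowers $x$ and fixes $y$. The previous paragraph joins $d'$ to $v$, and this sector has angle less than $\pi-\theta$ because $v$ lowers $x$. This proves the claim.

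Every direction at $o$ is ascending. If a geodesic arrives at $z$ ascending, then its backward direction is descending, so by the claim it leaves $z$ ascending.
\end{proof}

\begin{prop}\label{prop:exist}
There are labels and headings that make $D$ a $\theta$-disc with profile $\gamma$.
\end{prop}
\begin{proof}
Each bridge lies on a geodesic from $o$. Label it by the image under $F$ of the direction of that geodesic, which is in $K$ by Lemma~\ref{lem:angles}.

Let $z$ be interior to a triangle of a plate $Q$. The map $F$ sends the arrival direction from $o$ at $z$ to $e^{i\varphi}$ for some $\varphi\in[0,\theta]$. Put $\chi(z)=\varphi$ if $F$ preserves orientation on the triangle, and $\chi(z)=-\varphi$ otherwise. We claim that $\chi$ extends to a continuous map from $Q$ minus its vertices to $\R/2\theta\Z$.

This is clear across an edge along which $F$ does not fold. A fold can occur only in the $1$-skeleton of $T_1\times T_2$, so its image is parallel to a wall. At a point of the fold, the arrival direction has two images, one from each side. They are mirror images in the line of that wall, and both lie in $K$ by continuity. So both lie on the wall. Hence $\varphi\in\{0,\theta\}$, and $\varphi=-\varphi$ modulo $2\theta$. This proves the claim.

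Choose any headings on $Q$. Inside a triangle, both $\psi(0,\cdot)$ and $\chi$ differ from the argument of the arrival direction by a locally constant function. Their difference is therefore constant on each triangle, and by continuity on all of $Q$. Shift the headings of $Q$ so that $\psi(0,\cdot)=\chi$. Now each straight piece of a geodesic from $o$ contributes to $F_0$ exactly its image under $F$. Thus $F_0=F$, and the profile is $F\circ p=\gamma$.
\end{proof}

\subsection{Rigidity and Completing the Proof}

\begin{prop}\label{prop:rigid}
A $\theta$-disc is determined by its profile.
\end{prop}
\begin{proof}
Let $D'$ be a $\theta$-disc with boundary parametrization $p'$ and profile $\gamma$. We identify it with the disc $D$ of Section~\ref{sec:core}. Let $F'$ be the map $F_0$ of $D'$, and subdivide so that $F'$ is an isometry on each cell. Put $g_j=h_j\circ F'$, and call the components of the level sets of $g_j$ the \emph{$j$-leaves}. By the definition of $F'$, each $g_j$ is nondecreasing along the geodesics from $p'(0)$. We refer to these geodesics as \emph{rising paths}.

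Give $D'$ a second metric, in which $(g_1,g_2)$ are orthonormal coordinates on each cell. Recall that $F'$ folds only along segments parallel to a wall. So along each component of a link, the directions of $1$-leaves and $2$-leaves alternate, at intervals of $\pi/2$ in the second metric. In the first metric each such interval has length $\theta$ or $\pi-\theta$. An interior point therefore has more than two of these directions, and hence at least four. Thus the second metric is $\mathrm{CAT}(0)$, and a path without backtracking in a leaf is a geodesic for it. It follows that each leaf is a tree with its ends on the boundary, and that a $1$-leaf meets a $2$-leaf at most once.

Since $D'$ is simply connected, the space of $j$-leaves is a finite tree. Root it at the leaf through $p'(0)$. The rising paths show that $g_j$ is its height function, and $p'$ maps $[0,N]$ onto it. Let $s\le t$. If~\eqref{eq:tree} holds, then the image of $[s,t]$ stays among the descendants of the image of $s$ and ends at the same height. So $p'(s)$ and $p'(t)$ lie in one leaf. Conversely, suppose that a path in a leaf joins $p'(s)$ to $p'(t)$. For $s<r<t$, the rising path to $p'(r)$ meets this path by planarity. So $f_j(r)\ge f_j(s)$, and~\eqref{eq:tree} holds. Hence the space of $j$-leaves is $T_j$, and we have a continuous injection $D'\to T_1\times T_2$.

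Its image is $D$. Indeed, the hulls of $x$ and $y$ meet exactly when the two classes share a time or interleave around the circle. In that case the two leaves meet, by planarity. Conversely, if the leaves meet on the boundary, then the classes share a time. If they meet at an interior point, follow four alternating leaf directions from that point to the boundary. The four arcs are otherwise disjoint, so the classes interleave.

The resulting homeomorphism $D'\to D$ carries $F'$ to $F$ and $p'$ to $p$. Both $F'$ and $F$ preserve the lengths of paths, so it is an isometry. Finally, $F'$ determines the labels of the bridges. By Lemma~\ref{lem:local} it also determines $\psi(0,\cdot)$, and hence the headings.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:discs}]
By Propositions~\ref{prop:exist} and~\ref{prop:rigid}, the profile is a bijection. By Proposition~\ref{prop:growth} and Lemma~\ref{lem:unique}, the profile of a disc is row $0$ of exactly one growth diagram, namely $F_s(p(t))$. Row $s$ of this diagram is the profile of the same disc with $p$ and $\beta$ shifted by $s$. This proves Theorem~\ref{thm:discs} and the first sentence of Theorem~\ref{thm:main}.

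Let $R_\alpha$ add $\alpha$ to every heading. This is an action of $\R/2\theta\Z$ on $\theta$-discs, and thus on loops, and it commutes with shifting. Shifting by $N$ fixes $p$, so $\Pro^N=R_{2\pi}$ by~\eqref{eq:GB}. A bridge produces two segments of the profile with opposite directions. If there is no bridge, then $[\psi+\theta]=\theta-[\psi]$ shows that $R_\theta$ acts as $\Flip$. This proves (1).

Suppose that $\Pro^T$ is the identity for some $T>0$. Apply it to a scalene triangle. Such a triangle has no nontrivial isometry, so $T=mN$ for an integer $m$. The headings must be preserved as well, so $2\pi m\in2\theta\Z$. Conversely, if $2\pi m\in 2\theta\Z$, then $\Pro^{mN}=R_{2\pi m}$ is the identity. For $\theta=a\pi/b$ this condition says that $a$ divides $m$, and for irrational $\theta/\pi$ it has no positive solution. This proves (2) and (3).
\end{proof}

For irrational $\theta/\pi$ the same argument finds all the periodic loops. If the disc has a plate, then $\beta$ takes infinitely many values by~\eqref{eq:GB}, so it is not a periodic function. Hence a loop has a periodic orbit exactly when its disc is a tree.

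\subsection{Periodicity for Walks}
We saw in Section~\ref{sec:wedge} that promotion of an excursion is $\Pro^1$ of the corresponding loop. Theorem~\ref{thm:main} therefore gives the following.

\begin{cor}\label{cor:walks}
For any reflective step set in the wedge of angle $a\pi/b$, the order of promotion on excursions of length $N$ divides $aN$.
\end{cor}

The table lists the standard quarter-plane models~\cite{BMM} with $\theta\neq\pi/2$ to which this applies. The steps are written in the basis $u_1=1$, $u_2$.
\begin{center}
\begin{tabular}{l l c c c}
model & steps & $u_2$ & $\theta$ & order divides\\ \hline
tandem & $(1,0),(-1,1),(0,-1)$ & $e^{i\pi/3}$ & $\pi/3$ & $N$\\
double tandem & $\pm(1,0),\pm(-1,1),\pm(0,1)$ & $e^{i\pi/3}$ & $\pi/3$ & $N$\\
Gouyou-Beauchamps & $\pm(1,0),\pm(-1,1)$ & $1+i$ & $\pi/4$ & $N$\\
Kreweras & $(1,1),(-1,0),(0,-1)$ & $e^{2i\pi/3}$ & $2\pi/3$ & $2N$\\
reverse Kreweras & $(-1,-1),(1,0),(0,1)$ & $e^{2i\pi/3}$ & $2\pi/3$ & $2N$\\
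double Kreweras & $\pm(1,1),\pm(1,0),\pm(0,1)$ & $e^{2i\pi/3}$ & $2\pi/3$ & $2N$\\
Gessel & $\pm(1,0),\pm(1,1)$ & $-1+i$ & $3\pi/4$ & $3N$
\end{tabular}
\end{center}
The first row is the case of $[3]\times[n]$. The last four rows, in which the wedge is not a Weyl chamber, are the four models of~\cite{BMM} with algebraic generating functions; see also~\cite{BK}.

Finally, the theorem of Hopkins and Rubey is the first member of an infinite family.

\begin{cor}
Let $b\ge3$ be odd and let $\theta=2\pi/b$. Promotion preserves the set of loops of duration $N$ whose velocities are among the $b$ vectors $e^{(2k+1)i\pi/b}$, and $\Pro^N=\Flip$ on this set.
\end{cor}
\begin{proof}
No two of these vectors are opposite, and $2\pi=b\theta\equiv\theta$ modulo $2\theta$. So $\Pro^N=\Flip$ by part (1) of Theorem~\ref{thm:main}. The disc has no bridge, so $\partial G/\partial t$ changes only by reflections along a generic line $t=\text{const}$, and so does $\partial G/\partial s$ along a generic line $s=\text{const}$. On the boundary of the strip we have $\partial G/\partial t=-\partial G/\partial s$. Following such lines back to row $0$, we see that each velocity in any row is obtained from one in row $0$ by reflections in the walls. These reflections permute the $b$ vectors.
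\end{proof}

For $b=3$ this set contains the Kreweras words, and we recover~\cite[Theorem 1.2]{HR}. That is the result from which~\cite{adenbaum} derives the periodicity of $P$-strict promotion on $\V\times[\ell]$ and of piecewise-linear rowmotion on $\V\times[k]$.

\end{document}
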